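\documentclass[a4paper,10pt]{article}
\usepackage{amsfonts,amssymb,amsmath,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{pro}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{ex}[thm]{Example}
\newtheorem{rmk}[thm]{Remark}

\newcommand{\pf}{\noindent{\bf Proof.}\ }
\newcommand{\epf}{\hfill\vrule height6pt width6pt depth0pt\par\vspace{3mm}}
\newcommand{\g}{\mathfrak g}
\newcommand{\h}{\mathfrak h}
\newcommand{\m}{\mathfrak m}
\newcommand{\f}{\mathfrak f}
\newcommand{\FF}{\mathfrak F}
\newcommand{\V}{\mathbb V}
\newcommand{\CC}{\mathcal C}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\Der}{\mathrm{Der}}
\newcommand{\Ha}{\mathrm H}
\newcommand{\D}{\mathrm D}
\newcommand{\id}{\mathrm{id}}
\newcommand{\coker}{\mathrm{coker}\,}
\newcommand{\tr}{\triangleright}
\newcommand{\eps}{\varepsilon}

\begin{document}
\title{Prolongations and crossed modules of Lie $2$-algebras}
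\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A short proof is given of the theorem of Lang and Liu that strong crossed
modules of Lie $2$-algebras are classified by the third cohomology. We show that
every such crossed module comes from an extension in which the Lie $2$-algebra
identities are allowed to fail, and that its $3$-cocycle is the Jacobiator of
this extension. Injectivity then follows by taking a fibre product, and
surjectivity from the cohomology of ordinary free Lie algebras.
\end{abstract}

\tableofcontents

\section{Introduction}

A crossed module of Lie algebras $\varphi:\m\to\g$ determines a Lie algebra
$\h=\coker\varphi$ and an $\h$-module $\V=\ker\varphi$, which fit into an exact
sequence
\begin{equation}\label{four}
0\longrightarrow\V\longrightarrow\m\stackrel{\varphi}{\longrightarrow}\g
\stackrel{\pi}{\longrightarrow}\h\longrightarrow0 .
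\end{equation}
By a theorem of Gerstenhaber (\cite{Ger}), the equivalence classes of such
sequences correspond to the elements of $\Ha^3(\h,\V)$. See \cite{KL} for an
approach through relative cohomology and free presentations, and \cite{Wag} for
one through injective modules.

Lie $2$-algebras, or $2$-term $L_\infty$-algebras, were studied by Baez and
Crans (\cite{BC}), and their cohomology was written out in \cite{LSZ}. Lang and
Liu introduced their crossed modules and extended Gerstenhaber's theorem to the
strong ones (\cite[Theorem 5.10]{LL}; see also the survey \cite{LL2}). Their
proof is the only one known to us. It checks the cocycle condition, the
independence of sections and the existence of comparison maps by separate
componentwise calculations. It also appeals to operadic cohomology for the
vanishing of $\Ha^2$ and $\Ha^3$ of free Lie $2$-algebras.

In this paper we prove the theorem without these calculations and without that
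vanishing statement (Theorem \ref{thm:main}). We replace (\ref{four}) by a
single algebra $E$ with $E/\V=\g$ and $E/\m=\h$, called a prolongation
(Definition \ref{defi:prol}). It need not be a Lie $2$-algebra, but its
Jacobiator is required to be a cochain $\theta\in C^3(\h,\V)$. Prolongations
with the same $\theta$ are closed under fibre products over $\h$. Applied to
$E\times_\h E$, this observation gives all the axioms of a crossed module at
once (Proposition \ref{pro:cm}). Applied to $E\times_\h E'$, it gives the
injectivity. For the surjectivity we cover $\h$ by a Lie $2$-algebra whose
homology is an ordinary free Lie algebra (Lemma \ref{lem:cover}). Besides
$\D^2=0$ and standard homological algebra, the only result quoted is that free
Lie algebras have no cohomology in degrees $\geq2$.

Several of the ideas have older sources. The term prolongation, and the idea of
reading a $3$-cocycle as the failure of an identity in an extension, are due to
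Eilenberg and Mac Lane (\cite{EM}), who used loops and their associators. See
\cite{Mac} for associative algebras, and compare \cite{Gol} for Lie algebras.
The quotient $(E\times_\h E')/\V$ is a Baer difference, and it plays the part of
the middle term of a butterfly (\cite{Noohi,AMMV}). Killing a class by pulling
it back to a free object is the method of \cite{KL,LL}. The crossed modules
$\eps_\lambda$ and the equivalence relations below are those of \cite{LL}.

One convention needs attention. The equivalence relation of \cite{LL} refers to
the free Lie $2$-algebra on $\h$. This must be taken free on the graded vector
space of $\h$: if it is taken free on the complex, the relation can fail to be
reflexive (Example \ref{ex:free}). Our proof applies to every reading for which
the relation is reflexive (Remark \ref{rmk:free}).

The plan is the following. Section \ref{sec2} fixes the definitions and
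expresses the coboundary of a $2$-cochain as a Jacobiator. Section \ref{sec3}
relates prolongations to strong crossed modules. Section \ref{sec4} constructs
the cover and proves the classification.

\section{Background on Lie $2$-algebras}\label{sec2}

\subsection{Basic notions}

We work over a field $k$ of characteristic zero, with no restriction on
dimensions. Graded spaces are concentrated in degrees $0$ and $1$, and linear
maps between them preserve the degree. The letters $x,y,z$ denote elements of
degree $0$ and $a,b$ elements of degree $1$, unless stated otherwise. For graded
spaces $U,W$ put
\[
C^n(U,W)=\bigoplus_{p+2q-s=n}\Hom(\wedge^pU_0\otimes\odot^qU_1,\,W_s).
\]
The arguments of a cochain may be written in any order. Exchanging two adjacent
ones changes the sign, unless both have degree $1$. A distinguished argument
will usually be written last.

A {\bf bracket algebra} is a graded space $E$ with an arbitrary element
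$l\in C^2(E,E)$. The components of $l$ are written $da$, $[x,y]$, $[x,a]$ and
$l_3(x,y,z)$, and $l(e_1,\dots,e_r)$ stands for any of them. The
{\bf Jacobiator} $J_E\in C^3(E,E)$ is given by
\begin{equation}\label{J}
\begin{aligned}
J_E(x,a)&=[x,da]-d[x,a],\\
J_E(a,b)&=[a,db]+[b,da],\\
J_E(x,y,z)&=[x,[y,z]]+[y,[z,x]]+[z,[x,y]]-dl_3(x,y,z),\\
J_E(x,y,a)&=[x,[y,a]]+[y,[a,x]]+[a,[x,y]]-l_3(x,y,da),\\
J_E(x_1,\dots,x_4)&=\sum_i(-1)^{i+1}[x_i,l_3(x_{\hat\imath})]
 +\sum_{i<j}(-1)^{i+j}l_3([x_i,x_j],x_{\hat\imath\hat\jmath}).
\end{aligned}
\end{equation}
Here $x_{\hat\imath}$ is the list of the $x$'s with $x_i$ removed, and so on. A
{\bf Lie $2$-algebra} is a bracket algebra with $J_E=0$. Lie algebras are the
Lie $2$-algebras concentrated in degree $0$.

A linear map commuting with $l$ is a {\bf strong homomorphism}. Each term of
(\ref{J}) is a composite of two operations, so a strong homomorphism also
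commutes with $J$. Subalgebras, ideals, quotients and fibre products of bracket
algebras are defined in the usual way. A surjective strong homomorphism of Lie
$2$-algebras will be called a {\bf cover}.

A general {\bf homomorphism} $\g\to\g'$ of Lie $2$-algebras is a chain map
$\Phi$ together with $\Phi_2:\wedge^2\g_0\to\g'_1$ such that
\begin{equation}\label{hom}
\begin{aligned}
\Phi[x,y]-[\Phi x,\Phi y]&=d\Phi_2(x,y),\\
\Phi[x,a]-[\Phi x,\Phi a]&=\Phi_2(x,da),\\
\Phi l_3(x,y,z)-l_3(\Phi x,\Phi y,\Phi z)
 &=[\Phi x,\Phi_2(y,z)]-\Phi_2([x,y],z)+c.p.,
\end{aligned}
\end{equation}
where $c.p.$ stands for the cyclic permutations of $x,y,z$.

\subsection{Cohomology}

Let $\g$ be a Lie $2$-algebra. A {\bf $\g$-module} is a complex
$\V:V_1\stackrel{\partial}{\to}V_0$ with operations $x\tr v$, $a\tr v$ and
$(x,y)\tr v$ such that $\g\oplus\V$ is a Lie $2$-algebra under the operations of
$\g$ and
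\[
dv=\partial v,\qquad [x,v]=x\tr v,\qquad [a,v]=a\tr v,\qquad
l_3(x,y,v)=-(x,y)\tr v,
\]
all operations with two or more arguments in $\V$ being zero. We denote this
structure by $l^\ltimes$. Equivalently, $\tr$ is a homomorphism
$\g\to\mathrm{End}(\V)$. It follows from (\ref{J}) that $\g_0/d\g_1$ is a Lie
algebra, and that $\ker d$, $\ker\partial$ and $\coker\partial$ are modules over
it.

The groups $\Ha^n(\g,\V)$ are the cohomology of $C^*(\g,\V)$ with the following
differential (\cite{LSZ,LL}). For $x=(x_1,\dots,x_p)$ and $a=(a_1,\dots,a_q)$,
\begin{align*}
(\D c)(x;a)&=(\D_0c+\D_1c+\D_2c)(x;a),\\
(\D_0c)(x;a)&=(-1)^p\partial c(x;a)-(-1)^p\sum_jc(x,da_j;a_{\hat\jmath}),\\
(\D_1c)(x;a)&=\sum_i(-1)^{i+1}x_i\tr c(x_{\hat\imath};a)
 +\sum_{i<j}(-1)^{i+j}c([x_i,x_j],x_{\hat\imath\hat\jmath};a)\\
&\quad+\sum_{i,j}(-1)^ic(x_{\hat\imath};[x_i,a_j],a_{\hat\jmath})
 +(-1)^p\sum_ja_j\tr c(x;a_{\hat\jmath}),\\
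(\D_2c)(x;a)&=-\sum_{i<j}(-1)^{p+i+j}(x_i,x_j)\tr c(x_{\hat\imath\hat\jmath};a)\\
&\quad-\sum_{i<j<k}(-1)^{i+j+k}
 c(x_{\hat\imath\hat\jmath\hat k};l_3(x_i,x_j,x_k),a).
\end{align*}
The operator $\D_i$ raises the number of arguments by $i$. Modules and cochains
can be pulled back along strong homomorphisms, and pull-back commutes with $\D$.
It is injective on cochains in the case of a cover.

For a Lie algebra and a module in degree $0$, this is the Chevalley--Eilenberg
complex. We shall use the classical fact (\cite[Corollary 7.2.5]{Wei}) that, for
a free Lie algebra $\f$ and any $\f$-module $M$,
\begin{equation}\label{free}
\Ha^n(\f,M)=0,\qquad\forall n\geq2.
\end{equation}

For $\lambda\in C^2(\g,\V)$, let $\g\oplus_\lambda\V$ be the bracket algebra
$(\g\oplus\V,\,l^\ltimes+\lambda)$. Here cochains on $\g$ are extended by zero
when an argument lies in $\V$. The next lemma is the calculation underlying the
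theory of abelian extensions in \cite{LSZ}.

\begin{lem}\label{lem:J}
The Jacobiator of $\g\oplus_\lambda\V$ is $\D\lambda$.
\end{lem}
\pf If an argument lies in $\V$, then $\lambda$ does not contribute to
(\ref{J}), and we get the Jacobiator of $l^\ltimes$, which is zero. If all
arguments lie in $\g$, then the $\g$-component is $J_\g=0$. The $\V$-components
of the five lines of (\ref{J}) are
\begin{align*}
&x\tr\lambda(a)+\lambda(x,da)-\lambda([x,a])-\partial\lambda(x,a),\\
&a\tr\lambda(b)+b\tr\lambda(a)-\lambda(db,a)-\lambda(da,b),\\
&\big(x\tr\lambda(y,z)+\lambda(x,[y,z])+c.p.\big)
 -\lambda(l_3(x,y,z))-\partial\lambda(x,y,z),\\
&\big(x\tr\lambda(y,a)+\lambda(x,[y,a])+c.p.(x,y,a)\big)
 +(x,y)\tr\lambda(a)-\lambda(x,y,da),\\
&\sum_i(-1)^{i+1}\big(x_i\tr\lambda(x_{\hat\imath})
 +\lambda(x_i,l_3(x_{\hat\imath}))\big)\\
&\qquad+\sum_{i<j}(-1)^{i+j}\big(\lambda([x_i,x_j],x_{\hat\imath\hat\jmath})
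 -(x_{\hat\imath\hat\jmath})\tr\lambda(x_i,x_j)\big).
\end{align*}
These are the five components of $\D\lambda$.\epf

For later use, a $1$-cochain $A\in\Hom(\wedge^2\g_0,V_1)$ has $\D A(a)=0$ and
\begin{equation}\label{DA}
\begin{gathered}
\D A(x,y)=\partial A(x,y),\qquad \D A(x,a)=A(x,da),\\
\D A(x,y,z)=x\tr A(y,z)-A([x,y],z)+c.p.
\end{gathered}
\end{equation}

\subsection{Strong crossed modules}

\begin{defi}\label{defi:cm}
A {\bf strong crossed module} consists of Lie $2$-algebras $\m$ and $\g$, a
linear map $\varphi:\m\to\g$, and a Lie $2$-algebra structure $L$ on
$\g\oplus\m$ having $\g$ as a subalgebra and $\m$ as an ideal. We require that
$\Pi=\id+\varphi:\g\oplus\m\to\g$ be a strong homomorphism, and that
\begin{equation}\label{peiffer}
L(w_1,\dots,w_{r-1},\alpha)=L(\Pi w_1,\dots,\Pi w_{r-1},\alpha),\qquad
\forall w_i\in\g\oplus\m,\ \alpha\in\m.
\end{equation}
\end{defi}

This is \cite[Definition 3.2]{LL} with $\Pi_2=0$, written in terms of the
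crossed product $L$. Conditions (i)--(iii) there are the cases of
(\ref{peiffer}), and (iv) is void. The mixed components of $L$ are recorded
there as
\[
\phi_0(x)=L(x,\cdot)+L(x,\cdot,\cdot),\qquad\phi_1(a)=L(a,\cdot),\qquad
\phi_2(x,y)=-L(x,y,\cdot),
\]
and are required to form a homomorphism from $\g$ to the derivation Lie
$2$-algebra $(\Der(\m),\bar d,\{\cdot,\cdot\})$ of \cite{CSZ}. The equations
expressing this are, term by term, the twelve mixed components of $J_L=0$. With
$\alpha,\beta,\gamma\in\m_0$ and $\xi\in\m_1$, they correspond as follows:
\[
\begin{array}{l|l}
\text{condition on }\phi&\text{arguments of }J_L\\ \hline
\phi_0(x)\in\Der_0(\m)
 &(x,\xi),\ (x,\alpha,\beta),\ (x,\alpha,\xi),\ (x,\alpha,\beta,\gamma)\\
\phi_0(da)=\bar d\phi_1(a)&(\alpha,a),\ (a,\xi),\ (\alpha,\beta,a)\\
\text{first line of (\ref{hom})}&(x,y,\alpha),\ (x,y,\xi),\ (x,y,\alpha,\beta)\\
\text{second line of (\ref{hom})}&(x,\alpha,a)\\
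\text{third line of (\ref{hom})}&(x,y,z,\alpha)
\end{array}
\]

From now on we fix a Lie $2$-algebra $\h$ and an $\h$-module $\V$. Let
$\CC(\h,\V)$ be the collection of strong crossed modules with an exact sequence
(\ref{four}), in which $\pi$ is a cover and $\g$ acts on $\V\subset\m$ through
$\pi$ by the given action.

\begin{defi}\label{defi:maps}
Let $\eps,\eps'\in\CC(\h,\V)$. An {\bf elementary equivalence} $\eps\to\eps'$ is
a homomorphism $(G\oplus F,\Phi_2):\g\oplus\m\to\g'\oplus\m'$ such that
\begin{itemize}
\item[(1)] $\varphi'F=G\varphi$, $F|_\V=\id$ and $\pi'G=\pi$;
\item[(2)] $\Phi_2$ takes values in $V_1$, vanishes on $\wedge^2\g_0$ and on
$\g_0\wedge V_0$, and satisfies
$\Phi_2(\varphi\alpha,\beta)=\Phi_2(\alpha,\varphi\beta)$ for all
$\alpha,\beta\in\m_0$.
\end{itemize}
It is a {\bf strong map} if $\Phi_2=0$.
\end{defi}

In both cases $G$ is a strong homomorphism, since $\Phi_2$ vanishes on
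$\wedge^2\g_0$.

\section{Crossed modules from prolongations}\label{sec3}

\subsection{Definition of prolongations}

\begin{defi}\label{defi:prol}
A {\bf prolongation} of $\h$ by $\V$ is a bracket algebra $(E,l)$ with a
surjective strong homomorphism $\rho:E\to\h$ and an inclusion
$\V\subset\ker\rho$, such that
\begin{itemize}
\item[(i)] $l(e_1,\dots,e_{r-1},v)=l^\ltimes(\rho e_1,\dots,\rho e_{r-1},v)$ for
all $e_i\in E$ and $v\in\V$;
\item[(ii)] $J_E=\rho^*\theta_E$ for some $\theta_E\in C^3(\h,\V)$.
\end{itemize}
A {\bf morphism} of prolongations is a strong homomorphism $f:E\to E'$ with
$\rho'f=\rho$ and $f|_\V=\id$.
\end{defi}

The cochain $\theta_E$ is unique because $\rho$ is surjective. By (i), $\V$ is
an ideal, and by (ii), $\g=E/\V$ is a Lie $2$-algebra. We write $P:E\to\g$ for
the projection and $\pi:\g\to\h$ for the cover with $\pi P=\rho$.

\begin{lem}\label{lem:prol}
\begin{itemize}
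\item[\rm(1)] Let $\pi:\g\to\h$ be a cover and suppose $\D\lambda=\pi^*\theta$,
where $\lambda\in C^2(\g,\V)$ and $\theta\in C^3(\h,\V)$. Then
$E=\g\oplus_\lambda\V$ is a prolongation with $\theta_E=\theta$. Every
prolongation is of this form.
\item[\rm(2)] For every prolongation, $\theta_E$ is a cocycle.
\item[\rm(3)] For $\nu\in C^2(E/\V,\V)$, the Jacobiator of $l+P^*\nu$ is
$J_E+P^*\D\nu$. In particular, for $R\in C^2(\h,\V)$, the algebra
$(E,l+\rho^*R)$ is a prolongation with cocycle $\theta_E+\D R$.
\item[\rm(4)] If $\theta_E=\theta_{E'}$, then $E\times_\h E'$, with $\V$
embedded diagonally, is a prolongation with the same cocycle. Its two
projections are morphisms.
\end{itemize}
\end{lem}
\pf Choose a linear complement to $\V$ in a prolongation $E$. By (i), it
identifies $E$ with $\g\oplus_\lambda\V$ for some $\lambda$. Now (1) and (3)
follow from Lemma \ref{lem:J}. For (2), we have
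$\pi^*\D\theta_E=\D^2\lambda=0$, and $\pi^*$ is injective. For (4), the
operations and the Jacobiator of $E\times_\h E'$ are computed coordinatewise.
Both coordinates have the same image in $\h$, so the right hand sides of (i) and
(ii) are the same in the two coordinates.\epf

\subsection{Crossed modules associated to prolongations}

\begin{pro}\label{pro:cm}
Let $E$ be a prolongation, and put $\m=\ker\rho$, $\g=E/\V$ and
$\varphi=P|_\m$. These data carry a unique structure of strong crossed module
$\eps(E)\in\CC(\h,\V)$ such that
\begin{equation}\label{star}
L(Pe_1,\dots,Pe_{r-1},\alpha)=l(e_1,\dots,e_{r-1},\alpha),\qquad
\forall e_i\in E,\ \alpha\in\m.
\end{equation}
It does not change when $l$ is replaced by $l+\rho^*R$. A morphism $E\to E'$
induces a strong map $\eps(E)\to\eps(E')$.
\end{pro}
\pf By Lemma \ref{lem:prol}(4), $E\times_\h E$ is a prolongation, so
$Q=(E\times_\h E)/\V$ is a Lie $2$-algebra. Call its structure $L$. Each pair is
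uniquely a sum $(e,e)+(0,\alpha)$ with $\alpha\in\m$. Hence $Q=\g\oplus\m$,
where $\g$ is the subalgebra coming from the diagonal and $\m$ is the ideal
$0\times\m$. The strong homomorphism $(e,e')\mapsto Pe'$ is $\Pi=\id+\varphi$.

An operation whose last argument is $(0,\alpha)$ has first coordinate $0$, so it
depends only on the second coordinates of the other arguments. This gives
(\ref{star}). It also gives (\ref{peiffer}), since $\Pi(e,e')$ is represented by
$(e',e')$. The sequence (\ref{four}) is exact by construction, and the action on
$\V$ is the given one by (i).

Equation (\ref{star}) determines $L$ when exactly one argument lies in $\m$, and
(\ref{peiffer}) reduces the case of several such arguments to this one. This
proves uniqueness. It also shows that the maps $\g\to\g'$ and $\m\to\m'$ induced
by a morphism form a strong map. Finally, adding $\rho^*R$ changes neither
$E/\V$ nor the right hand side of (\ref{star}).\epf

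\begin{pro}\label{pro:all}
Every $\eps\in\CC(\h,\V)$ is of the form $\eps(E)$.
\end{pro}
\pf Choose a linear section $s$ of $\pi$, and let $E$ be the subspace
$s(\h)\oplus\m$ of $\g\oplus\m$. The map $P=\Pi|_E:E\to\g$ is surjective with
kernel $\V$, and $\rho=\pi P$ has kernel $\m$. Choose a linear section $t$ of
$P$. Define $l$ on $E$ by
\[
l=L\ \text{ if some argument lies in }\m,\qquad
l=t\circ l_\g\ \text{ if all arguments lie in }s(\h).
\]
Then $P$ is a strong homomorphism, because $\Pi$ is one and $Pt=\id$. Equation
(\ref{star}) holds by (\ref{peiffer}), and it implies (i).

Since $\g$ is a Lie $2$-algebra, $J_E$ takes values in $\ker P=\V$. Let
$\alpha\in\m$. In each term of $J_E(e_1,\dots,e_{r-1},\alpha)$, the element
$\alpha$ is an argument of the inner or of the outer operation. In the first
case apply (\ref{star}) twice. In the second case apply it once and use that $P$
is strong. We obtain
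\[
J_E(e_1,\dots,e_{r-1},\alpha)=J_L(Pe_1,\dots,Pe_{r-1},\alpha)=0 .
\]
Thus $J_E$ descends to $E/\m=\h$, which is (ii). By (\ref{star}),
$\eps=\eps(E)$, where $E/\V$ is identified with $\g$ through $P$.\epf

\begin{rmk}\label{rmk:same}
Let $q:\varphi(\m)\to\m$ be a linear section of $\varphi$, and take
$t=s\pi+q(\id-s\pi)$. Then $s^*l=s\circ l_\h+\lambda_\eps$ with
$\lambda_\eps=q(s^*l_\g-s\circ l_\h)$. So $\theta_E$ is given by the five
expressions in the proof of Lemma \ref{lem:J}, with $\lambda=\lambda_\eps$ and
with $\h$ operating on $\m$ through $s$. This is the cochain $\theta_\eps$ that
Lang and Liu attach to $\eps$.
\end{rmk}

\section{Classification of strong crossed modules via $\Ha^3$}\label{sec4}

\subsection{A cover without higher cohomology}

\begin{lem}\label{lem:vanish}
Let $\g$ be a Lie $2$-algebra such that $d$ is injective and $\f=\g_0/d\g_1$ is
a free Lie algebra. Then $\Ha^n(\g,\V)=0$ for all $n\geq2$ and all $\g$-modules
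$\V$.
\end{lem}
\pf Filter $C^*(\g,\V)$ by the number $r$ of arguments. The filtration is finite
in each degree. The $r$-th graded piece, with its differential $\D_0$, is up to
signs the complex $\Hom(N_r,\V)$, where
\[
N_r=\bigoplus_{p+q=r}\wedge^p\g_0\otimes\odot^q\g_1
\]
carries the Koszul differential induced by $d$. Write $\g_0=W\oplus d\g_1$.
Since $d$ is injective, $\bigoplus_rN_r$ is the tensor product of $\wedge W$
with the de Rham complex of the polynomial algebra $\odot\g_1$. In
characteristic zero the latter has homology $k$, so $N_r$ is a resolution of
$\wedge^r\f$.

Put $M_0=\coker\partial$ and $M_1=\ker\partial$. The first page of the spectral
sequence therefore consists of the spaces $\Hom(\wedge^r\f,M_s)$, in total
degree $r-s$. A class on this page is read off from the component with $q=0$,
and on that component $\D_1$ is the Chevalley--Eilenberg differential. So the
second page consists of the groups $\Ha^r(\f,M_s)$. If $r-s\geq2$, then $r\geq2$
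and these vanish by (\ref{free}).\epf

\begin{lem}\label{lem:cover}
Every Lie $2$-algebra $\h$ has a cover $\g\to\h$ such that $d$ is injective on
$\g_1$ and $\g_0/d\g_1$ is a free Lie algebra.
\end{lem}
\pf Choose a free Lie algebra $\f$ mapping onto $\bar\h=\h_0/d\h_1$. The fibre
product $\h\times_{\bar\h}\f$ covers $\h$, and the cokernel of its differential
is $\f$. So we may assume that $\h_0/d\h_1=\f$.

Regard the $\f$-module $K=\ker d$ as an $\h$-module concentrated in degree $0$.
Choose a linear projection $\lambda_0:\h_1\to K$, and set
\[
\lambda_1(x,da)=\lambda_0[x,a]-x\tr\lambda_0(a).
\]
The right hand side vanishes for $a\in K$, so it depends only on $x$ and $da$.
For $x=db$ it equals $\lambda_0[db,a]$, which is skew-symmetric in $a,b$. Hence
$\lambda_1$ extends to a map $\wedge^2\h_0\to K$.

Let $\lambda=\lambda_0+\lambda_1\in C^2(\h,K)$ and $\omega=\D\lambda$. The only
components of $\omega$ are $\omega(x,a)$ and $\omega(x,y,z)$, and the first is
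zero by the choice of $\lambda_1$. Consequently
\[
0=(\D\omega)(x,y,a)=-\omega(x,y,da),
\]
so $\omega$ is the pull-back of a $3$-cocycle of $\f$. By (\ref{free}), that
cocycle is $\D\eta$ for some $\eta:\wedge^2\f\to K$. Subtracting the pull-back
of $\eta$ from $\lambda_1$, we achieve $\D\lambda=0$ without changing
$\lambda_0$.

By Lemma \ref{lem:J}, $\g=\h\oplus_\lambda K$ is a Lie $2$-algebra, and it
covers $\h$. Its differential $a\mapsto da+\lambda_0(a)$ maps $\g_1=\h_1$
bijectively onto $d\h_1\oplus K$. So it is injective, and its cokernel is the
Lie algebra $\f$.\epf

The cocycle of $\f$ in this proof represents, up to sign, the invariant by which
Lie $2$-algebras are classified in \cite{BC}.

\subsection{Classification}

Let $\FF$ be the free Lie $2$-algebra on the graded vector space of $\h$. Thus
every linear map from $\h$ to a Lie $2$-algebra extends uniquely to a strong
homomorphism on $\FF$. It exists because Lie $2$-algebras are defined by
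multilinear identities. Let $\pi_\FF:\FF\to\h$ be the cover extending the
identity.

If $\lambda\in C^2(\FF,\V)$ satisfies $\D\lambda=\pi_\FF^*\theta$, put
$\eps_\lambda=\eps(\FF\oplus_\lambda\V)$. By (\ref{star}), this is the crossed
module $\ker\pi_\FF\oplus_\lambda\V\to\FF$ considered in \cite{LL}. The
following is the relation of \cite[Definition 5.8]{LL}.

\begin{defi}\label{defi:sim}
For $\eps,\eps'\in\CC(\h,\V)$, write $\eps\sim\eps'$ if there are strong maps
$\eps_\lambda\to\eps$ and $\eps_{\lambda'}\to\eps'$, where
$\D\lambda=\pi_\FF^*\theta$ and $\D\lambda'=\pi_\FF^*\theta'$ with
$[\theta]=[\theta']$, and where $\eps_\lambda$ and $\eps_{\lambda'}$ differ by a
gauge transformation, that is,
$\lambda'-\lambda\in\D C^1(\FF,\V)+\pi_\FF^*C^2(\h,\V)$.
\end{defi}

\begin{thm}\label{thm:main}
Let $\h$ be a Lie $2$-algebra and $\V$ an $\h$-module. The rule
$\mu(\eps(E))=[\theta_E]$ defines a surjective map
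$\mu:\CC(\h,\V)\to\Ha^3(\h,\V)$. For $\eps,\eps'\in\CC(\h,\V)$ the following are
equivalent:
\begin{itemize}
\item[\rm(a)] $\mu(\eps)=\mu(\eps')$;
\item[\rm(b)] $\eps\sim\eps'$;
\item[\rm(c)] there are strong maps $\eps\leftarrow\eps''\rightarrow\eps'$ for
some $\eps''\in\CC(\h,\V)$;
\item[\rm(d)] $\eps$ and $\eps'$ are joined by a chain of elementary
equivalences, taken in either direction.
\end{itemize}
In particular, $\sim$ is an equivalence relation, and $\mu$ induces a canonical
bijection
\[
\CC(\h,\V)/_\sim\ \cong\ \Ha^3(\h,\V).
\]
\end{thm}

This contains Theorem 5.10 and Proposition 5.17 of \cite{LL}, with the same map
$\mu$ by Remark \ref{rmk:same}.\vspace{2mm}

\pf Step 1: {\it If there is an elementary equivalence $\eps(E)\to\eps(E')$,
then $[\theta_E]=[\theta_{E'}]$.}

Denote it by $(G\oplus F,\Phi_2)$. Since $P'F=GP$ on $\m$ and $P'$ is
surjective, $F$ extends to a linear map $f:E\to E'$ with $P'f=GP$. Then
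$\rho'f=\rho$ and $f|_\V=\id$. The defect
\[
B=f\circ l-f^*l'\in C^2(E,E')
\]
takes values in $\V$, because $P$, $P'$ and $G$ are strong. By (\ref{star}), for
$\alpha\in\m$,
\begin{equation}\label{B}
B(e_1,\dots,e_{r-1},\alpha)
=FL(Pe_1,\dots,Pe_{r-1},\alpha)-L'(GPe_1,\dots,GPe_{r-1},F\alpha).
\end{equation}

By condition (2) of Definition \ref{defi:maps}, the formula
$A(x,\varphi\alpha)=\Phi_2(x,\alpha)$ defines a map on
$\g_0\otimes\varphi(\m_0)$ which is skew-symmetric on $\varphi(\m_0)$. Extend it
to $A:\wedge^2\g_0\to V_1$. (For a strong map one takes $A=0$.) The right hand
side of (\ref{B}) is zero for $r=1$ and is given by (\ref{hom}) for $r=2,3$. In
these equations $\Phi_2$ vanishes on $\wedge^2\g_0$, while $\varphi(\m)$ acts
trivially on $\V$ and $\varphi$ intertwines the operations of $\g$ on $\m$ and
on $\g$. Comparing (\ref{hom}) with (\ref{DA}), we therefore find
\[
B(e_1,\dots,e_{r-1},\alpha)=\D A(Pe_1,\dots,Pe_{r-1},P\alpha).
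\]

Thus $B-P^*\D A$ vanishes whenever an argument lies in $\m$, and so it equals
$\rho^*R$ for some $R\in C^2(\h,\V)$. This says that
\[
f:(E,\ l-P^*\D A)\longrightarrow(E',\ l'+\rho'^*R)
\]
is a strong homomorphism. By Lemma \ref{lem:prol}(3) and $\D^2A=0$, the two
Jacobiators are $\rho^*\theta_E$ and $\rho'^*(\theta_{E'}+\D R)$. Since $f$
commutes with Jacobiators, $\theta_E=\theta_{E'}+\D R$.

Applied to the identity map, this shows with Proposition \ref{pro:all} and Lemma
\ref{lem:prol}(2) that $\mu$ is well defined and independent of all choices. It
also proves (d)$\Rightarrow$(a).\vspace{2mm}

Step 2: {\it The map $\mu$ is surjective.}

Let $\theta\in C^3(\h,\V)$ be a cocycle, and let $\pi:\g\to\h$ be a cover as in
Lemma \ref{lem:cover}. By Lemma \ref{lem:vanish}, $\pi^*\theta=\D\lambda$ for
some $\lambda\in C^2(\g,\V)$. By Lemma \ref{lem:prol}(1),
$\mu(\eps(\g\oplus_\lambda\V))=[\theta]$.\vspace{2mm}

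Step 3: {\it {\rm(a)} implies {\rm(c)} and {\rm(b)}.}

Write $\eps=\eps(E)$ and $\eps'=\eps(E')$, with $\theta_E-\theta_{E'}=\D R$.
Adding $\rho'^*R$ to $l'$ does not change $\eps'$, so we may assume that
$\theta_E=\theta_{E'}=\theta$. Then $E''=E\times_\h E'$ is a prolongation, and
its projections induce strong maps
\[
\eps\longleftarrow\eps(E'')\longrightarrow\eps'.
\]
This is (c).

Now write $E''=\g''\oplus_\nu\V$ as in Lemma \ref{lem:prol}(1). A linear section
of the cover $\pi'':\g''\to\h$ extends to a strong homomorphism $G:\FF\to\g''$.
We have $\pi''G=\pi_\FF$, since both sides are the identity on the generators.
Put $\lambda=G^*\nu$. Then $\D\lambda=\pi_\FF^*\theta$, and
$G\oplus\id:\FF\oplus_\lambda\V\to E''$ is a morphism of prolongations. Hence
$\eps_\lambda$ has strong maps to both $\eps$ and $\eps'$. This is (b), with
$\lambda'=\lambda$.\vspace{2mm}

Step 4: {\it The remaining implications.}

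Strong maps are elementary equivalences, so (c)$\Rightarrow$(d). If (b) holds,
then Step 1 gives
\[
\mu(\eps)=\mu(\eps_\lambda)=[\theta]=[\theta']=\mu(\eps_{\lambda'})=\mu(\eps'),
\]
which is (a).\epf

\begin{rmk}\label{rmk:free}
Freeness of $\FF$ was used only in the second half of Step 3. Replace
$\FF\to\h$ in Definition \ref{defi:sim} by any cover. The resulting relation
still implies (a), by Step 4. If it is reflexive, it also follows from (c):
reflexivity provides a strong map $\eps_\lambda\to\eps''$, which we compose with
the two given maps. So the theorem holds for every choice of cover for which
$\sim$ is reflexive.
\end{rmk}

In \cite{LL} the free Lie $2$-algebra is described as generated by the
$2$-vector space underlying $\h$. The proof of Proposition 5.16 there extends to
it an arbitrary linear section, which need not be a chain map, and this is the
universal property we have adopted. We end with an example showing that one
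cannot use the free Lie $2$-algebra on the complex $\h_1\to\h_0$ instead.

\begin{ex}\label{ex:free}
Let $\h_0=V_0=0$, $\h_1=ka$ and $V_1=kv$, with all operations zero. Then
$C^2(\h,\V)=0$ and $\Ha^3(\h,\V)=\Hom(\odot^2\h_1,V_1)\cong k$. Define $E$ by
\[
E_0=ku,\qquad E_1=ka\oplus kv,\qquad da=u,\qquad[u,a]=v,
\]
the other operations on basis elements being zero, and let $\rho$ kill $u$ and
$v$. The only nonzero value of the Jacobiator on basis elements is
$J_E(a,a)=-2v$. So $E$ is a prolongation, and $\mu(\eps(E))\neq0$.

Every chain map from $\h$ to a Lie $2$-algebra is a strong homomorphism, for
degree reasons. Hence $\h$ is itself the free Lie $2$-algebra on its underlying
complex, although its third cohomology is nonzero. With this choice of $\FF$ the
only cochain $\lambda$ is $0$, and $\mu(\eps_0)=0$. By Step 1 there is no strong
map $\eps_0\to\eps(E)$, so $\eps(E)$ would not be related to itself.
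\end{ex}

\begin{thebibliography}{99}

\bibitem{AMMV} O. Abbad, S. Mantovani, G. Metere and E. M. Vitale, Butterflies
in a semi-abelian context, arXiv:1104.4275.

\bibitem{BC} J. C. Baez and A. S. Crans, Higher-dimensional algebra VI: Lie
$2$-algebras, {\it Theory Appl. Categ.} 12 (2004), 492--538.

\bibitem{CSZ} S. Chen, Y. Sheng and Z. Zheng, Non-abelian extensions of Lie
$2$-algebras, arXiv:1203.0367.

\bibitem{EM} S. Eilenberg and S. Mac Lane, Algebraic cohomology groups and
loops, {\it Duke Math. J.} 14 (1947), 435--463.

\bibitem{Ger} M. Gerstenhaber, On the deformation of rings and algebras II,
{\it Ann. of Math.} 84 (1966), 1--19.

\bibitem{Gol} S. I. Goldberg, Extensions of Lie algebras and the third
cohomology group, {\it Canad. J. Math.} 5 (1953), 470--476.

\bibitem{KL} C. Kassel and J.-L. Loday, Extensions centrales d'alg\`ebres de
Lie, {\it Ann. Inst. Fourier} 32 (1982), no. 4, 119--142.

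\bibitem{LL} H. Lang and Z. Liu, Crossed modules for Lie $2$-algebras,
arXiv:1402.7226. Statement numbers refer to the arXiv text.

\bibitem{LL2} H. Lang and Z. Liu, A review of Lie $2$-algebras,
arXiv:2103.17073.

\bibitem{LSZ} Z. Liu, Y. Sheng and T. Zhang, Deformations of Lie $2$-algebras,
{\it J. Geom. Phys.} 86 (2014), 66--80.

\bibitem{Mac} S. Mac Lane, A nonassociative method for associative algebras,
{\it Bull. Amer. Math. Soc.} 54 (1948), 897--902.

\bibitem{Noohi} B. Noohi, On weak maps between $2$-groups, arXiv:math/0506313.

\bibitem{Wag} F. Wagemann, On Lie algebra crossed modules, {\it Comm. Algebra}
34 (2006), 1699--1722.

\bibitem{Wei} C. A. Weibel, {\it An Introduction to Homological Algebra},
Cambridge University Press, 1994.

\end{thebibliography}

\end{document}
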